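\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Ql}{\mathcal{Q}}
\newcommand{\Sh}{\widehat{S}_\lambda}
\newcommand{\SOtwon}{\mathrm{SO}_0(2,n+1)}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\title{Pleated surfaces in $\mathbb{H}^{2,n}$ and the Ptolemy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

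\begin{abstract}
Mazzoli and Viaggi proved that a maximal representation $\rho:\pi_1(\Sigma)\to\SOtwon$ and a maximal geodesic lamination determine an acausal pleated surface in $\hyp^{2,n}$. This surface has a $1$-Lipschitz developing map onto a hyperbolic surface, whose lengths are at most those of $\rho$ and are smaller exactly for the curves that cross the bending locus. We give a short proof of these results and of the accompanying theorem on shear cocycles of cross ratios.

We build the hyperbolic surface as a convergent product of non-negative $2\times2$ matrices, and we compare it with $\rho$ through one identity, whose terms are non-negative by a reverse Ptolemy inequality. All laminations are treated at once, without train tracks or approximation by finite leaved laminations. The hyperbolic surface exists for every H\"older cross ratio, whether or not it is positive or locally bounded.
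\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least $2$, with fundamental group $\Gamma$ and Teichm\"uller space $\T$. By work of Burger, Iozzi, and Wienhard \cite{BIW10}, representations of $\Gamma$ with maximal Toledo invariant share many features with holonomies of hyperbolic metrics. For the group $\SOtwon$, Collier, Tholozan, and Toulisse \cite{CTT19} developed this analogy by means of Higgs bundles and maximal surfaces in the pseudo-Riemannian space $\hyp^{2,n}$. Mazzoli and Viaggi \cite{MV22} then found a second approach, modeled on Thurston's pleated surfaces.

The central result of \cite{MV22} is the construction of these pleated surfaces and of their hyperbolic structures. It is Theorem~C of that paper, and it rests on Theorems~A and~B there. The purpose of this article is to prove all three by a simpler argument, which has the following steps:

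\begin{enumerate}[(a)]
\item A cross ratio is encoded by a function $k(a,b)$ of two points of $\partial\Gamma$. For a maximal representation with limit map $\xi$, this is $k(a,b)=\sqrt{-\scal{\xi(a)}{\xi(b)}}$.
\item Given a maximal lamination $\lambda$, a product of matrices produces vectors $s(a)\in\R^2$ with $|\det(s(a),s(b))|=k(a,b)$ whenever $a,b$ are the ends of a leaf. The lines $[s(a)]$ trace the boundary map of a hyperbolic structure.
\item For a maximal representation, $k$ satisfies Ptolemy's inequality in reverse. Summing the defects of this inequality over the plaques of $\lambda$ gives acausality, the Lipschitz bound, and the comparison of lengths with its equality case.
\end{enumerate}

The applications to dominated sets and photon structures in \cite{MV22} are not revisited here. Let us state the three theorems.

\subsection{Topology and acausality of pleated surfaces}
The limit map of a maximal representation turns each leaf of $\lambda$ into a spacelike geodesic of $\hyp^{2,n}$, and each plaque into a spacelike ideal triangle. Their union is the \emph{pleated set} $\Sh$.

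\begin{alphathm}[{\cite[Theorem A]{MV22}}]\label{thm:A}
If $\rho:\Gamma\to\SOtwon$ is maximal and $\lambda$ is a maximal lamination, then $\Sh$ is a properly embedded Lipschitz disk in $\hyp^{2,n}$, and any two of its points lie on a spacelike geodesic.
\end{alphathm}

\subsection{Cross ratios and shear cocycles}
A cross ratio $\beta$ assigns a shear to any two adjacent ideal triangles. Given plaques $P,Q$, choose finitely many of the plaques between them, complete these to a row of adjacent triangles from $P$ to $Q$, and add up the shears along the row. The result is a \emph{finite shear}. In \cite{MV22}, the number $\sigma^\beta_\lambda(P,Q)$ is defined as the limit of the finite shears along a specially chosen exhaustion of the plaques between $P$ and $Q$.

\begin{alphathm}[{compare \cite[Theorem B]{MV22}}]\label{thm:B}
Let $\beta$ be a cross ratio. For every maximal lamination $\lambda$, the finite shears converge along every exhaustion to the same transverse cocycle $\sigma^\beta_\lambda$. Moreover:
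\begin{enumerate}[(i)]
\item Exactly one $X_\lambda\in\T$ has shear cocycle $\sigma_\lambda^\beta$.
\item If $\beta$ is positive, then $L_{X_\lambda}(\mu)=L_\beta(\mu)$ for all transverse measures $\mu$ on $\lambda$.
\item $X_\lambda$ depends continuously on $\lambda$ for the Hausdorff topology.
\end{enumerate}
\end{alphathm}

In \cite{MV22} the cross ratio is assumed to be strictly positive and locally bounded. Here positivity serves only to define $L_\beta(\mu)$.

\subsection{Geometry of pleated surfaces}
Write $d_{\hyp^{2,n}}(x,y)$ for the length of the spacelike segment between $x,y\in\Sh$, and set $S_\lambda=\Sh/\rho(\Gamma)$. A \emph{developing homeomorphism} from $S_\lambda$ to $X\in\T$ is one that lifts to an equivariant map $\hat f:\Sh\to\hyp^2$ which is an isometric embedding on each leaf and each plaque. A point $x$ of a leaf belongs to the \emph{bending locus} unless $\Sh$ contains a geodesic segment whose interior meets that leaf exactly at $x$. We will see that the bending locus is a union of leaves.

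\begin{alphathm}[{\cite[Theorem C]{MV22}}]\label{thm:C}
Let $\rho:\Gamma\to\SOtwon$ be maximal, let $\lambda$ be a maximal lamination, and let $X_\lambda$ be the surface that Theorem~\ref{thm:B} attaches to the cross ratio of $\rho$. There is a unique developing homeomorphism $f:S_\lambda\to X_\lambda$, and
\[
d_{\hyp^2}(\hat f(x),\hat f(y))\le d_{\hyp^{2,n}}(x,y)\qquad\text{for all }x,y\in\Sh .
\]
Every $\gamma\in\Gamma-\{1\}$ satisfies $L_{X_\lambda}(\gamma)\le L_\rho(\gamma)$. The inequality is strict if and only if the axis of $\gamma$ crosses a leaf of the bending locus.
\end{alphathm}

The proof in \cite{MV22} treats finite leaved laminations first. It reaches general laminations through train track estimates and the convergence of cocycles, pleated sets, and developing maps. It obtains $X_\lambda$ from Thurston's symplectic form and Bonahon's description of the image of shear coordinates. None of these steps is needed below. We construct $X_\lambda$ directly, and both $\hat f^{-1}$ and the loss of length are given by formulas, namely \eqref{eq:pleating} and \eqref{eq:length defect}.

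\subsection{Related work}
The function $k$ plays the role of Penner's lambda lengths. For an ideal triangulation, step (b) is his construction of a decorated hyperbolic surface \cite{Pen87}, written with vectors of $\R^2$ as in Fock and Goncharov \cite{FG06}. Infinite products indexed by plaques, and the estimates that make them converge, go back to Thurston \cite{Thu86} and Bonahon \cite{Bo96,Bo97}; see also Bonahon and Dreyer \cite{BD17} and Fenyes \cite{Fen15}. Lemmas~\ref{lem:gaps} and~\ref{lem:gap formula} are versions of those estimates, and we prove them for completeness. Barman and Gupta \cite{BG26} use positivity in such products to compare Hitchin representations with their complex bendings.

The reverse Ptolemy inequality is implicit in the computation of \cite[\S3.1]{MV22}, where it decides the causal position of two geodesics. Proving Ptolemy-type relations by Lorentzian linear algebra is classical; see Lewis and Short \cite{LS26}. Ptolemy's equality characterizes hyperbolic metrics among geodesic currents, by Bonahon \cite{Bo88}, and the usual direction of the inequality is studied by Jyothis and Mart\'inez-Granado \cite{JM26}. What we add is the use of lambda lengths along an arbitrary maximal lamination (Proposition~\ref{pro:flattening}) and the identity that sums the Ptolemy defects (Proposition~\ref{pro:defect}).

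\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and proves the two estimates on laminations. Section~\ref{sec:structures} constructs $X_\lambda$ and proves Theorem~\ref{thm:B}. Section~\ref{sec:pleated} contains the defect identity and the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:geometry} proves Theorem~\ref{thm:C}. Neither Section~\ref{subsec:lengths} nor the appendix is needed for Theorems~\ref{thm:A} and~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

This section introduces laminations, cross ratios, and limit maps in the form in which we use them. We fix a reference hyperbolic metric on $\Sigma$. It identifies the universal cover with the Poincar\'e disk, with center $o$, and $\partial\Gamma$ with $\R/2\pi\mathbb{Z}$. Functions on $\partial\Gamma$ are also regarded as periodic functions on $\R$. H\"older exponents lie in $(0,1]$ and may depend on the function.

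\subsection{Geodesic laminations}
A \emph{maximal lamination} $\lambda$ is a closed $\Gamma$-invariant set of pairwise non-crossing geodesics, its \emph{leaves}, such that every other geodesic crosses a leaf. The complementary regions, or \emph{plaques}, are open ideal triangles. Their union is dense, and $\Gamma$ permutes them freely with finitely many orbits \cite[Chapter I.4]{CEG}. Since crossing depends only on the cyclic order of endpoints, any identification of $\partial\Gamma$ with the boundary of a hyperbolic plane partitions that plane into leaves and plaques.

\begin{dfn}[Chain]
A \emph{$\lambda$-interval} is an interval $[a,b]\subset\R$, with $0<b-a<2\pi$, whose ends project to the ends of a leaf. We use the same letter for the interval and the leaf, and write $E\subset\R$ for the set of all such ends.

If $\ell=[a,b]\supseteq\ell'=[a',b']$ are $\lambda$-intervals, the \emph{chain} from $\ell$ to $\ell'$ is the set of $\lambda$-intervals $e$ with $\ell\supseteq e\supseteq\ell'$. Its \emph{width} is $\delta(\ell,\ell')=(a'-a)+(b-b')$.
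\end{dfn}

Up to translation by $2\pi\mathbb{Z}$, a leaf is represented by two intervals, $[a,b]$ and $[b,a+2\pi]$. Any two leaves have nested representatives. A chain is totally ordered, and is compact for the metric $\delta$. Two consecutive elements of a chain are sides $\ell_R^-\supset\ell_R^+$ of a plaque $R$. We call their common end $p_R$ the \emph{pivot} of $R$, and set $\delta_R=\delta(\ell_R^-,\ell_R^+)$. These plaques, ordered from $\ell$ to $\ell'$, form the set $\Pl(\ell,\ell')$.

\begin{lem}\label{lem:gaps}
Let $K$ be a ball centered at $o$ and let $\alpha>0$. There is a constant $C$, independent of $\lambda$, such that whenever $\ell\supseteq\ell'$ both meet $K$,
\[
(1)\quad\sum_{R\in\Pl(\ell,\ell')}\delta_R=\delta(\ell,\ell'),\qquad\qquad
(2)\quad\sum_{R\in\Pl(\ell,\ell')}\delta_R^\alpha\le C .
\]
\end{lem}

\begin{proof}
\emph{Property (1).} The intervals $\ell_R^--\ell_R^+$ are disjoint and have lengths $\delta_R$. They cover $(\ell-\ell')-E$, because a point of this set cuts the chain into two closed pieces. So it suffices to see that $E$ has measure zero. A ray ending in $E$ is asymptotic to a leaf, hence is not dense in $\Sigma$. By ergodicity of the geodesic flow, rays toward almost every point of $\partial\Gamma$ are dense in $\Sigma$.

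\step{Property (2)} Let $r_R$ be the distance from $o$ to the center of $R$. Seen from that center, two vertices of $R$ make an angle at least $\pi/3$ with the direction of $o$, so they are $O(e^{-r_R})$ apart on the circle. The sides $\ell_R^\pm$ meet $K$, so their ends are a definite distance apart. Therefore $\delta_R=O(e^{-r_R})$, with a constant depending only on $K$.

It remains to bound, independently of $r$, the number of plaques $R$ that meet $K$ and satisfy $r\le r_R<r+1$. Write $R=\gamma^{-1}R_0$, where $R_0$ is one of $2|\chi(\Sigma)|$ orbit representatives. Then $\gamma o$ is within a bounded distance of $R_0$, and at distance about $r$ from its center. Hence $\gamma o$ lies in one of three balls, one for each spike of $R_0$, whose radius depends only on $K$. Such a ball contains a bounded number of points of $\Gamma o$.
\end{proof}

A finite set $\Ql\subseteq\Pl(\ell,\ell')$ cuts the chain into finitely many subchains $S$, which we call \emph{strips}. By (1) and the subadditivity of $t^\alpha$ for $\alpha\le1$, their widths satisfy
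\begin{equation}\label{eq:strips}
\sum_S\delta(S)^\alpha\le\sum_{R\notin\Ql}\delta_R^\alpha .
\end{equation}
By (2), the right-hand side tends to $0$ as $\Ql$ exhausts $\Pl(\ell,\ell')$.

\begin{lem}[Gap Formula]\label{lem:gap formula}
If $F$ is a H\"older function on the chain from $\ell$ to $\ell'$, with values in a finite dimensional vector space, then
\[
F(\ell')-F(\ell)=\sum_{R\in\Pl(\ell,\ell')}\bigl(F(\ell_R^+)-F(\ell_R^-)\bigr).
\]
In particular, $F$ is constant if $F(\ell_R^+)=F(\ell_R^-)$ for all $R$.
\end{lem}

\begin{proof}
The series converges absolutely by Lemma~\ref{lem:gaps}. Its partial sum over $\Ql$ differs from $F(\ell')-F(\ell)$ by the sum of the increments of $F$ across the strips, which tends to $0$ by \eqref{eq:strips}. For the last assertion, apply the formula to subchains.
\end{proof}

\subsection{Cross ratios and kernels}

\begin{dfn}[Cross Ratio]\label{def:cross ratio}
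A \emph{cross ratio} is a $\Gamma$-invariant, locally H\"older, real function $\beta$ on $\{(u,v,w,z)\in\partial\Gamma^4: u\ne z,\ v\ne w\}$ that vanishes exactly when $u=w$ or $v=z$, equals $1$ when $u=v$ or $w=z$, and satisfies
\[
\beta(u,v,w,z)=\beta(w,z,u,v)=\beta(u,v,x,z)\,\beta(u,v,w,x)
\]
whenever these terms are defined. It is \emph{positive} if $\beta\ge1$ on cyclically ordered quadruples. The \emph{period} of $\gamma\ne1$ is $L_\beta(\gamma)=\log|\beta(\gamma^+,\gamma^-,x,\gamma x)|$, where $\gamma^+,\gamma^-$ are the attracting and repelling fixed points and $x\ne\gamma^\pm$.
\end{dfn}

The definition in \cite{MV22} includes one more identity, which we do not need. The periods of a positive cross ratio extend to a continuous linear function $L_\beta$ on geodesic currents (\cite{Ham97}, \cite[Appendix A]{MZ19}), as do the lengths $L_X$ of a hyperbolic metric \cite{Bo88}. This defines both sides of Theorem~\ref{thm:B}(ii).

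\begin{dfn}[Kernel]
A \emph{kernel} is a symmetric H\"older function $k:\partial\Gamma^2\to[0,\infty)$, vanishing exactly on the diagonal, such that for each $\gamma\in\Gamma$
\begin{equation}\label{eq:h}
k(\gamma a,\gamma b)=h_\gamma(a)h_\gamma(b)\,k(a,b)
\end{equation}
for some positive H\"older function $h_\gamma$. It \emph{represents} $\beta$ if
\begin{equation}\label{eq:represent}
|\beta(u,v,w,z)|=\frac{k(u,w)\,k(v,z)}{k(u,z)\,k(v,w)} .
\end{equation}
For an interval $e=[a,b]$ we write $k(e)=k(a,b)$.
\end{dfn}

Every cross ratio is represented by a kernel. This is a formal consequence of its symmetries, and is checked in Appendix~\ref{app}. Relation \eqref{eq:h} determines $h_\gamma$, so $h_{\gamma\gamma'}(a)=h_\gamma(\gamma'a)h_{\gamma'}(a)$. It also gives $h_\gamma(\gamma^+)h_\gamma(\gamma^-)=1$ and, with \eqref{eq:represent}, $e^{L_\beta(\gamma)}=h_\gamma(\gamma^-)/h_\gamma(\gamma^+)$. Hence
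\begin{equation}\label{eq:period}
h_\gamma(\gamma^\pm)=e^{\mp L_\beta(\gamma)/2}.
\end{equation}

\subsection{Maximal representations}\label{subsec:maximal}
Let $\R^{2,n+1}=\R^2\times\R^{n+1}$ carry the form $\scal{(u,v)}{(u',v')}=u\cdot u'-v\cdot v'$. Set $\widehat\hyp^{2,n}=\{x:\scal xx=-1\}$ and $\hyp^{2,n}=\widehat\hyp^{2,n}/\{\pm1\}$. Two points with $\scal xy<-1$ are joined by a spacelike segment, and $\cosh d_{\hyp^{2,n}}(x,y)=-\scal xy$. Subspaces of signature $(2,1)$ cut out the \emph{spacelike planes}. We use maximality only through the following result.

\begin{thm}[{Burger, Iozzi, Labourie, and Wienhard \cite{BILW05}; see \cite[Theorem 2.5]{CTT19}}]
A maximal representation $\rho:\Gamma\to\SOtwon$ has an equivariant H\"older limit map from $\partial\Gamma$ to the set of isotropic lines. It sends $\gamma^+$ to the attracting line of $\rho(\gamma)$, and any three distinct points to lines that span a subspace of signature $(2,1)$.
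\end{thm}

The length $L_\rho(\gamma)$ is the logarithm of the modulus of the eigenvalue of $\rho(\gamma)$ on its attracting line.

Span the line of $a$ by a vector $\xi(a)=(u(a),v(a))$ with $\|u(a)\|=\|v(a)\|=1$. For distinct $a,b,p$, the Gram determinant $2\scal{\xi(a)}{\xi(b)}\scal{\xi(b)}{\xi(p)}\scal{\xi(p)}{\xi(a)}$ is negative. Fix $p$, and choose the signs so that $\scal{\xi(a)}{\xi(p)}<0$ for all $a\neq p$. Then $\scal{\xi(a)}{\xi(b)}<0$ for all $a\ne b$. Near any point, the sign is thus determined by pairing with a fixed vector, so $\xi$ is continuous and hence H\"older. We define
\[
k(a,b)=\sqrt{-\scal{\xi(a)}{\xi(b)}} .
\]
By equivariance there are positive H\"older functions $h_\gamma$ with
\begin{equation}\label{eq:xi equivariant}
\rho(\gamma)\xi(a)=\pm h_\gamma(a)^{-2}\,\xi(\gamma a),
\end{equation}
the sign being independent of $a$. So $k$ is a kernel. The \emph{cross ratio of $\rho$} is defined in \cite{MV22} by \eqref{eq:represent}, with the sign of the classical cross ratio. By \eqref{eq:period} and \eqref{eq:xi equivariant}, its periods are the lengths $L_\rho(\gamma)$.

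For a leaf or plaque $Z$ with vertices $a_i$, let $W_Z$ be the span of the $\xi(a_i)$. We realize $Z$ as the set of points of $\widehat\hyp^{2,n}$ that are positive combinations of the $\xi(a_i)$. The union of these sets projects onto the pleated set, and is also denoted by $\Sh$.

\section{Hyperbolic structures from cross ratios}\label{sec:structures}

Throughout this section $k$ is a kernel representing a cross ratio $\beta$, and $\lambda$ is a maximal lamination. We first realize the values of $k$ on leaves as determinants of vectors in $\R^2$. We then read off from these vectors a hyperbolic structure, its shears, and its lengths. We write $v\wedge w=\det(v,w)$.

\subsection{Flattenings}

\begin{dfn}[Flattening]
A \emph{flattening} of $k$ along $\lambda$ is a map $s:E\to\R^2$, with $s(a+2\pi)=-s(a)$, such that:
\begin{enumerate}[(F1)]
\item $s(a)\wedge s(b)\ge0$ whenever $a\le b\le a+2\pi$.
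\item $s(a)\wedge s(b)=k(a,b)$ whenever $[a,b]$ is a $\lambda$-interval.
\item The matrix $M(\ell)$ with columns $s(a),s(b)$ is a locally H\"older function of the $\lambda$-interval $\ell=[a,b]$.
\end{enumerate}
\end{dfn}

On a plaque with vertices $x<z<y<x+2\pi$, condition (F2) forces
\begin{equation}\label{eq:triangle}
s(z)=A\,s(x)+B\,s(y),\qquad A=\frac{k(z,y)}{k(x,y)},\quad B=\frac{k(x,z)}{k(x,y)} .
\end{equation}
So if this plaque $R$ occurs in a chain with $\ell_R^-=[x,y]$, then $M(\ell_R^+)=M(\ell_R^-)T_R$, where
\[
T_R=\begin{pmatrix}1&A\\0&B\end{pmatrix}\ \text{ if }\ell_R^+=[x,z],\qquad
T_R=\begin{pmatrix}A&0\\B&1\end{pmatrix}\ \text{ if }\ell_R^+=[z,y].
\]
The matrix $T_R$ is defined by $k$ alone. Its entries are non-negative, and $\det T_R=k(\ell_R^+)/k(\ell_R^-)$.

\begin{pro}\label{pro:flattening}
A flattening exists, and it is unique up to the action of $\mathrm{SL}(2,\R)$.
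\end{pro}

\begin{proof}
\emph{Uniqueness.} Given two flattenings, the matrix $M'(\ell)M(\ell)^{-1}\in\mathrm{SL}(2,\R)$ depends only on the leaf $\ell$. It is H\"older on every chain, and takes the same value on $\ell_R^-$ and $\ell_R^+$. By Lemma~\ref{lem:gap formula} it is constant.

\step{Products} Let $\alpha$ be a H\"older exponent of $k$, and consider a chain whose ends $\ell\supseteq\ell'$ meet a ball $K$. Below, constants depend only on $K$ and $k$. Since $k$ vanishes on the diagonal and is bounded below on the chain, $\|T_R-I\|\le C\delta_R^\alpha$. By Lemma~\ref{lem:gaps}, all finite ordered products of the $T_R$ are uniformly bounded. Deleting factors one at a time, and using $\delta_R^\alpha\le\varepsilon^{\alpha/2}\delta_R^{\alpha/2}$ when $\delta_R\le\varepsilon$, we find:
\begin{equation}\label{eq:delete}
\text{deleting factors with $\delta_R\le\varepsilon$ changes a product by at most $C\varepsilon^{\alpha/2}$.}
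\end{equation}
Hence the ordered product $T(\ell,\ell')=\prod_{R\in\Pl(\ell,\ell')}T_R$ converges, and \eqref{eq:delete} holds for it too. It has non-negative entries and is multiplicative under concatenation of chains. Moreover
\begin{equation}\label{eq:T}
\|T(\ell,\ell')-I\|\le C\,\delta(\ell,\ell')^{\alpha/2},\qquad \det T(\ell,\ell')=k(\ell')/k(\ell).
\end{equation}
The first relation comes from deleting every factor, and the second from Lemma~\ref{lem:gap formula} applied to $\log k$.

\step{Existence} Fix a plaque with vertices $p_0<p_1<p_2<p_3=p_0+2\pi$, and set $\ell_i=[p_i,p_{i+1}]$ for $i=0,1,2$. Choose $v_0,v_2$ with $v_0\wedge v_2=k(p_0,p_2)$, define $v_1$ by \eqref{eq:triangle}, and put $v_3=-v_0$. These four vectors turn counterclockwise through a half-plane, and $v_i\wedge v_{i+1}=k(\ell_i)$. Each leaf has exactly one representative $\ell$ contained in some $\ell_i$. Set
\[
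M(\ell)=(v_i\ \ v_{i+1})\;T(\ell_i,\ell),
\]
and assign the columns of $M(\ell)$ to the ends of $\ell$. They lie in the same half-plane, and $\det M(\ell)=k(\ell)$.

We claim that, for two such intervals $\ell,\ell'$, the assigned vectors come in the same weak order as the ends, and that a common end receives the same vector from both. Suppose first that $\ell\supseteq\ell'$. The order is correct because $T(\ell,\ell')$ has non-negative entries and positive determinant. A common end is the pivot of every $R\in\Pl(\ell,\ell')$, so its column is unchanged.

If the intervals are not nested, say $\ell$ lies to the left of $\ell'$. The claim is clear if $\ell\subseteq\ell_0$ and $\ell'\subseteq\ell_2$. Otherwise some plaque has sides $[x,z]\supseteq\ell$ and $[z,y]\supseteq\ell'$: it is either the base plaque, or the plaque whose side $[x,y]$ is the smallest $\lambda$-interval containing both. These two sides assign the same vector to $z$, so the claim follows from the nested case.

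We have defined $s$ on $E\cap[p_0,p_3]$, and we extend it by $s(a+2\pi)=-s(a)$. It satisfies (F1) and (F2). The chosen representatives of two nearby leaves are close and nested, so (F3) follows from \eqref{eq:T}.
\end{proof}

\subsection{The holonomy}
Fix a flattening $s$. If $\gamma\in\Gamma$ is lifted to a homeomorphism of $\R$, then $a\mapsto s(\gamma a)/h_\gamma(a)$ is again a flattening, by \eqref{eq:h}. By uniqueness there is $J\in\mathrm{SL}(2,\R)$ with
\begin{equation}\label{eq:s equivariant}
s(\gamma a)=h_\gamma(a)\,J\,s(a)\qquad\text{for all }a\in E.
\end{equation}
The class $j(\gamma)=\pm J$ does not depend on the lift, and $j:\Gamma\to\mathrm{PSL}(2,\R)$ is a homomorphism.

\begin{pro}\label{pro:fuchsian}
The representation $j$ is the holonomy of a point $X_\lambda\in\T$. Its boundary map $\phi:\partial\Gamma\to\R\mathrm{P}^1=\partial\hyp^2$ satisfies $\phi(a)=[s(a)]$ for $a\in E$.
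\end{pro}

\begin{proof}
The map $[s]$ weakly preserves the cyclic order by (F1), and separates the vertices of each plaque by (F2). So it sends distinct plaques to ideal triangles with disjoint interiors. Since $\Gamma$ acts freely on plaques, every $j(\gamma)$ with $\gamma\ne1$ moves a fixed open triangle off itself. Thus $j$ is discrete and faithful. The surface $\hyp^2/j(\Gamma)$ has fundamental group $\Gamma$, so it is closed, and there is an equivariant homeomorphism $\phi$.

The image of $[s]$ is $j(\Gamma)$-invariant, hence dense. A monotone map with dense domain and dense image extends continuously, so $[s]$ extends to a continuous equivariant surjection $\psi:\partial\Gamma\to\R\mathrm{P}^1$. Given $\gamma\ne1$, choose $x\ne\gamma^-$ with $\psi(x)\ne\phi(\gamma^-)$. Then $\psi(\gamma^+)=\lim_m j(\gamma)^m\psi(x)=\phi(\gamma^+)$. The points $\gamma^+$ are dense, so $\psi=\phi$. In particular $\phi$ preserves orientation.
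\end{proof}

We use the following model of $\hyp^2$. Symmetric $2\times2$ matrices carry the form $\scal NN=-2\det N$, of signature $(2,1)$, and $\hyp^2$ consists of the positive definite $N$ with $\scal NN=-1$. The isotropic vectors $\eta(a)=s(a)s(a)^{\mathsf T}$ represent the points $\phi(a)$, and
\begin{equation}\label{eq:eta}
-\scal{\eta(a)}{\eta(b)}=(s(a)\wedge s(b))^2,\qquad j(\gamma)\cdot\eta(a)=h_\gamma(a)^{-2}\,\eta(\gamma a).
\end{equation}
By Proposition~\ref{pro:fuchsian}, $\hyp^2$ is partitioned into the leaves and plaques of $\lambda$. Each of them consists of the points that are positive combinations of the vectors $\eta(a_i)$ at its vertices.

\subsection{Shear cocycles}
Let $P\ne Q$ be plaques. Represent the sides by which they face each other by $\ell\supseteq\ell'$, and let $p,q$ be their remaining vertices. Orient each geodesic $[a,b]$ from $a$ to $b$. We recall the two notions of shear to be compared.

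Given a finite $\Ql\subseteq\Pl(\ell,\ell')$, list $\ell$, $\ell'$, and the $\ell_R^\pm$ for $R\in\Ql$. In every strip whose two extreme leaves have no common end, add a diagonal. This gives intervals $\ell=e_0\supset\dots\supset e_N=\ell'$, which bound a row of ideal triangles from $P$ to $Q$. If $e_i=[a_i,b_i]$, and $u_i,v_i$ are the third vertices of the triangles before and after $e_i$, the \emph{finite shear} is
\[
\sigma_\Ql^\beta(P,Q)=\sum_{i=0}^N\log|\beta(b_i,a_i,u_i,v_i)| .
\]

Given $X\in\T$, foliate each $R\in\Pl(\ell,\ell')$ by horocycles centered at its pivot, extending them until they meet $\ell_R^\pm$. These arcs continue across $\lambda$ to $C^1$ curves that run from $\ell$ to $\ell'$ and meet each leaf of the chain once, orthogonally \cite[\S2]{Bo96}. Take the curve that starts at the orthogonal projection of $p$ to $\ell$. The \emph{shear} $\sigma_\lambda^X(P,Q)$ is the signed distance along $\ell'$ from the end of this curve to the projection of $q$. The function $\sigma^X_\lambda$ is a transverse cocycle, and the map $X\mapsto\sigma_\lambda^X$ is injective \cite[Theorem A]{Bo96}.

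\begin{proof}[Proof of Theorem \ref{thm:B}: convergence and Property (i)]
For $e=[a,b]$ set $\tau_e(c)=\log\bigl(k(a,c)/k(b,c)\bigr)$. Let $\epsilon_R=1$ if $p_R$ is the left end of $\ell_R^\pm$, and $\epsilon_R=-1$ otherwise. We show that both $\lim_\Ql\sigma_\Ql^\beta(P,Q)$ and $\sigma_\lambda^{X_\lambda}(P,Q)$ equal
\begin{equation}\label{eq:shear}
\tau_{\ell'}(q)-\tau_\ell(p)+\sum_{R\in\Pl(\ell,\ell')}\epsilon_R\log\frac{k(\ell_R^+)}{k(\ell_R^-)} .
\end{equation}

By \eqref{eq:represent}, the $i$-th term of $\sigma_\Ql^\beta(P,Q)$ is $\tau_{e_i}(v_i)-\tau_{e_i}(u_i)$. In the triangle between $e_{i-1}$ and $e_i$, with sign $\epsilon_i$ defined as above, the third side cancels:
\[
\tau_{e_{i-1}}(v_{i-1})-\tau_{e_i}(u_i)=\epsilon_i\log\bigl(k(e_i)/k(e_{i-1})\bigr).
\]
So $\sigma_\Ql^\beta(P,Q)$ is the expression \eqref{eq:shear} with the sum restricted to $\Ql$, plus at most two terms of size $O(\delta(S)^\alpha)$ for each strip $S$. By \eqref{eq:strips} it converges to \eqref{eq:shear}.

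Now parametrize the leaf $e=[a,b]$ of $\hyp^2$ at unit speed by
\[
x(t)=\frac{\exp(-t)\,\eta(a)+\exp(t)\,\eta(b)}{\sqrt2\,k(e)} .
\]
If $c$ is the third vertex of a plaque adjacent to $e$, its projection minimizes $-\scal{x(t)}{\eta(c)}$, so it lies at $t=\tau_e(c)$. Let $t(e)$ be the parameter at which the horocyclic curve meets $e$; thus $t(\ell)=\tau_\ell(p)$. The function $t(e)$ is H\"older, by (F3) and because the curve is $C^1$ and transverse to the leaves. Horocycles centered at $a$ or $b$ are level sets of $\scal{\cdot}{\eta(a)}$ or $\scal{\cdot}{\eta(b)}$, and these functions take the values $-\exp(\pm t)k(e)/\sqrt2$ at $x(t)$. Hence
\[
t(\ell_R^+)-t(\ell_R^-)=-\epsilon_R\log\bigl(k(\ell_R^+)/k(\ell_R^-)\bigr).
\]
By Lemma~\ref{lem:gap formula}, the shear $\tau_{\ell'}(q)-t(\ell')$ equals \eqref{eq:shear}.
\end{proof}

\subsection{Lengths and continuity}\label{subsec:lengths}

\begin{proof}[Proof of Theorem \ref{thm:B}: Properties (ii) and (iii)]
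We take them in turn.

\step{Property (ii)} Both sides are continuous and linear in $\mu$. So we may assume that $\mu$ is the current of an ergodic probability measure for the reference geodesic flow, carried by vectors tangent to $\lambda$. Take a generic recurrent vector for this measure. Lift it to a vector $v$ on a leaf $\ell$ that runs from $b$ to $a$, and let $v_t$ be its orbit. There are $t_m\to\infty$ and $\gamma_m\in\Gamma$ with $\gamma_m^{-1}v_{t_m}\to v$. By the closing lemma (see \cite{KH95}), one period of the axis of $\gamma_m$ follows $\{v_t:0\le t\le t_m\}$ at distance $o(1)$. Hence $\gamma_m/t_m\to\mu$ as currents, and $\gamma_m^-\to b$.

Put $a_m=\gamma_m^{-1}a$. Since $\gamma_m^{-1}\ell\to\ell$, we have $a_m\to a$ and, by (F3), $s(a_m)\to s(a)$ up to signs. Let $w_m$ be a unit vector spanning $\phi(\gamma_m^-)$. By \eqref{eq:h}, \eqref{eq:period}, and \eqref{eq:s equivariant},
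\[
\frac{k(a,\gamma_m^-)}{k(a_m,\gamma_m^-)}=h_{\gamma_m}(a_m)\,e^{L_\beta(\gamma_m)/2},\qquad
\frac{|s(a)\wedge w_m|}{|s(a_m)\wedge w_m|}=h_{\gamma_m}(a_m)\,e^{L_{X_\lambda}(\gamma_m)/2}.
\]
Both left-hand sides tend to $1$, because $a\ne b$. Therefore $L_\beta(\gamma_m)-L_{X_\lambda}(\gamma_m)\to0$. Dividing by $t_m$ gives $L_\beta(\mu)=L_{X_\lambda}(\mu)$.

\step{Property (iii)} Let $\lambda_m\to\lambda$. Fix $\gamma\ne1$, a plaque $P$ of $\lambda$, and a geodesic segment from a point of $P$ to its $\gamma$-translate. Each plaque $R$ of $\lambda$ along the segment is the limit of the plaques $R_m$ of $\lambda_m$ that contain a fixed point of $R$ on the segment. Let $\ell\supseteq\ell'$ be the facing sides of $P,\gamma P$, and let $\ell_m\supseteq\ell_m'$ be those of $P_m,\gamma P_m$, with $\ell_m\to\ell$ and $\ell'_m\to\ell'$.

Given $\varepsilon>0$, choose a finite $\Ql\subseteq\Pl(\ell,\ell')$ with $\sum_{R\in\Ql}\delta_R>\delta(\ell,\ell')-\varepsilon$. For large $m$, the plaques $R_m$ with $R\in\Ql$ occur in the same order and satisfy the same inequality, and $T_{R_m}\to T_R$. All other plaques of either chain have width less than $\varepsilon$. The constant in \eqref{eq:delete} does not depend on the lamination, so
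\[
\limsup_m\|T(\ell_m,\ell_m')-T(\ell,\ell')\|\le2C\varepsilon^{\alpha/2}.
\]
Thus $T(\ell_m,\ell_m')\to T(\ell,\ell')$. Normalize the flattenings so that they converge on the vertices of $P_m$. Then, by \eqref{eq:triangle}, they converge on the vertices of $\gamma P_m$, and \eqref{eq:s equivariant} gives $j_m(\gamma)\to j(\gamma)$. Hence $X_{\lambda_m}\to X_\lambda$.
\end{proof}

\section{Laminations and pleated sets}\label{sec:pleated}

From now on $\rho$ is a maximal representation, $k$ is its kernel, and $s$ is a flattening of $k$ along $\lambda$. In this section we compare $k(a,b)$ with $s(a)\wedge s(b)$ when $a,b$ are not joined by a leaf, and deduce Theorem~\ref{thm:A}.

\subsection{The reverse Ptolemy inequality}

\begin{lem}\label{lem:ptolemy}
Let $a\ne c$ be points of $\partial\Gamma$, let $\pi$ be the orthogonal projection onto $\{\xi(a),\xi(c)\}^\perp$, and let $b,d\notin\{a,c\}$.
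\begin{enumerate}
\item If $b,d$ lie in different components of $\partial\Gamma-\{a,c\}$, then
\[
k(a,c)k(b,d)\ge k(a,b)k(c,d)+k(a,d)k(b,c),
\]
with equality if and only if $\xi(a),\xi(b),\xi(c),\xi(d)$ are linearly dependent.
\item If $b,d$ lie in the same component, then $\scal{\pi\xi(b)}{\pi\xi(d)}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the three products in (1), in order, $t_0,t_1,t_2$. We have
\[
\pi\xi(b)=\xi(b)-\frac{k(b,c)^2\xi(a)+k(a,b)^2\xi(c)}{k(a,c)^2},\qquad
\scal{\pi\xi(b)}{\pi\xi(d)}=\frac{t_1^2+t_2^2-t_0^2}{k(a,c)^2}.
\]
In particular $\pi\xi(b)$ has positive square $2k(a,b)^2k(b,c)^2/k(a,c)^2$, and likewise for $d$. The image of $\pi$ has signature $(1,n)$. The reverse Cauchy--Schwarz inequality therefore gives
\[
|t_1^2+t_2^2-t_0^2|\ge2t_1t_2,
\]
with equality exactly when $\pi\xi(b)$ and $\pi\xi(d)$ are proportional. In other words, one of $t_0,t_1,t_2$ is at least the sum of the other two.

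For four distinct points the $t_i$ are positive, so the index of the largest is unique and locally constant. It is therefore constant on the connected space of positively ordered quadruples $(a,b,c,d)$. The cyclic shift preserves this space and exchanges $t_1$ with $t_2$, so the index is $0$. This proves (1). In case (2), either $b=d$ and $t_0=0$, or the largest product is $t_1$ or $t_2$, by (1). Either way $t_1^2+t_2^2>t_0^2$.
\end{proof}

\subsection{The defect identity}
For a $\lambda$-interval $\ell=[a,b]$ and any point $c\in[a,b]$, define
\[
V_c(\ell)=\frac{k(c,b)\,s(a)+k(a,c)\,s(b)}{k(a,b)} .
\]
This is the vector that \eqref{eq:triangle} would assign to $c$ if $a,c,b$ spanned a plaque. If $c$ is an end of $\ell$, then $V_c(\ell)=s(c)$.

\begin{pro}\label{pro:defect}
If $\ell\supseteq\ell'\ni c$, then
\[
V_c(\ell)-V_c(\ell')=\sum_{R\in\Pl(\ell,\ell')}D_R(c)\,s(p_R),
\]
where $D_R(c)\ge0$, and $D_R(c)=0$ if and only if $\xi(c)\in W_R$.
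\end{pro}

\begin{proof}
The function $V_c$ is H\"older on the chain. By Lemma~\ref{lem:gap formula}, it is enough to compute its jump across one plaque $R$, with vertices $x<z<y$. Suppose that $\ell_R^+=[x,z]$; the other case is symmetric. Substitute \eqref{eq:triangle} into $V_c([x,z])$. The coefficient of $s(y)$ is $k(x,c)/k(x,y)$, as it is in $V_c([x,y])$, and we are left with
\[
V_c([x,y])-V_c([x,z])=\frac{k(x,z)k(c,y)-k(x,c)k(z,y)-k(x,y)k(c,z)}{k(x,y)\,k(x,z)}\;s(x).
\]
Let $D_R(c)$ be this coefficient. It vanishes if $c=x$ or $c=z$. Otherwise $x<c<z<y$, and Lemma~\ref{lem:ptolemy}(1) applies.
\end{proof}

\begin{cor}\label{cor:compare}
For all $x,y\in E$ we have $|s(x)\wedge s(y)|\le k(x,y)$.
\end{cor}

\begin{proof}
Any two leaves have nested representatives, so we may assume that $x$ is an end of $\ell=[a,b]$ and that $y$ is an end of $\ell'\subseteq\ell$. By Proposition~\ref{pro:defect},
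\[
V_y(\ell)=s(y)+\sum_R D_R(y)\,s(p_R).
\]
The linear forms $s(a)\wedge\cdot$ and $\cdot\wedge s(b)$ take the values $k(a,y)$ and $k(y,b)$ on the left-hand side. By (F1), they are non-negative on every term on the right.
\end{proof}

\subsection{Pleated sets}
Write a point of $\hyp^2$ as a positive combination of the $\eta(a_i)$, where the $a_i$ are the vertices of the leaf or plaque that contains it. Define
\begin{equation}\label{eq:pleating}
\Psi\Bigl(\sum_i t_i\,\eta(a_i)\Bigr)=\sum_i t_i\,\xi(a_i).
\end{equation}
By (F2), the $\eta(a_i)$ and the $\xi(a_i)$ have the same Gram matrix. So $\Psi$ maps each leaf and plaque isometrically onto its realization, and $\Psi(\hyp^2)=\Sh$. For two points $x=\sum t_i\eta(a_i)$ and $y=\sum t'_l\eta(b_l)$, Corollary~\ref{cor:compare} gives
\begin{equation}\label{eq:lipschitz}
\begin{aligned}
-\scal{\Psi(x)}{\Psi(y)}&=\sum_{i,l}t_it_l'\,k(a_i,b_l)^2\\
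&\ge\sum_{i,l}t_it_l'\,\bigl(s(a_i)\wedge s(b_l)\bigr)^2=\cosh d_{\hyp^2}(x,y).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:lipschitz}, $\Psi$ is injective and distinct points $x,x'\in\Sh$ satisfy $\scal x{x'}<-1$. This is acausality. It also shows that $\Sh$ is disjoint from $-\Sh$.

We use the standard product coordinates on $\widehat\hyp^{2,n}$ (compare \cite[\S3]{CTT19}). To a point $x=(u,v)$ associate $\nu=(u,1)/\|v\|$, in the open upper hemisphere of $\mathbb S^2$, and $w=v/\|v\|\in\mathbb S^n$. The inequality $\scal x{x'}<-1$ reads $\nu\cdot\nu'<w\cdot w'$. So $\Sh$ is the graph of a $1$-Lipschitz map $\nu\mapsto w$. It remains to show that this map is defined on the whole hemisphere, that is, that $\Sh$ projects onto $\R^2$.

Recall that $\xi(a)=(u(a),v(a))$. For $a\ne b$ we have $u(a)\cdot u(b)<v(a)\cdot v(b)\le1$, so $u:\partial\Gamma\to\mathbb S^1$ is injective, and hence a homeomorphism. Use it to draw $\lambda$ by chords in the closed unit disk. Every point $p$ of the disk is, in just one way, a convex combination $\sum t_iu(a_i)$ of at most three points that are pairwise joined by leaves. Set $G(p)=\sum t_iv(a_i)$. Triples of points that are pairwise equal or joined by a leaf form a compact set. Hence the graph of $G$ is compact, and $G$ is continuous. The pleated set consists of the points
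\[
\frac{(p,G(p))}{\sqrt{\|G(p)\|^2-\|p\|^2}},\qquad\|p\|<1 .
\]
The denominator is positive, and tends to $0$ as $\|p\|\to1$. So, as $p$ runs along a radius, the $\R^2$-component runs through the entire ray in that direction.

Thus $\Sh$ is an entire Lipschitz graph. Being closed and disjoint from $-\Sh$, it embeds properly in $\hyp^{2,n}$.
\end{proof}

\section{Geometry of pleated surfaces}\label{sec:geometry}

We now prove Theorem~\ref{thm:C}. The developing map is the inverse of $\Psi$. After describing the bending locus, we compare lengths by applying the defect identity at the attracting fixed point of $\gamma$.

\subsection{The developing map}

\begin{proof}[Proof of Theorem \ref{thm:C}: the developing map]
Let $\hat f=\Psi^{-1}:\Sh\to\hyp^2$. It is isometric on leaves and plaques. By \eqref{eq:lipschitz} it is $1$-Lipschitz, and in particular continuous. Since $\Sh$ is a disk, invariance of domain shows that $\hat f$ is a homeomorphism. By \eqref{eq:xi equivariant} and \eqref{eq:eta} we have $\Psi\circ j(\gamma)=\pm\rho(\gamma)\circ\Psi$, so $\hat f$ descends to a developing homeomorphism $S_\lambda\to X_\lambda$.

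If $\hat f'$ is the lift of another one, then $\hat f'\circ\Psi$ commutes with the cocompact group $j(\Gamma)$, so it moves points by a bounded amount. On each plaque it is then an isometry that fixes the three vertices, hence the identity. Plaques are dense, so $\hat f'=\hat f$.
\end{proof}

\subsection{Bending locus}

\begin{dfn}[Flat Leaf]
A leaf is \emph{flat} if some neighborhood of it in $\Sh$ lies in a spacelike plane.
\end{dfn}

\begin{lem}\label{lem:flat}
Let $P\ne Q$ be plaques. Suppose that a vector $w$ lies in $W_P$, in $W_Q$, and in $W_R$ for every plaque $R$ between them, but that $w\notin W_e$ for every leaf $e$ between them. Then all these leaves are flat.
\end{lem}

\begin{proof}
The Euclidean orthogonal projector onto $W_e\oplus\R w$ is a H\"older function of $e$. This subspace equals $W_R$ for both $e=\ell_R^-$ and $e=\ell_R^+$, so by Lemma~\ref{lem:gap formula} it does not depend on $e$. It therefore equals $W_P$ and $W_Q$, and contains all leaves and plaques in between. In $\hyp^2$, the union of these with $P$ and $Q$ consists of the leaves and plaques that meet a fixed geodesic segment from $P$ to $Q$. This is an open set.
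\end{proof}

\begin{lem}\label{lem:bending}
The bending locus is the union of the leaves that are not flat.
\end{lem}

\begin{proof}
If $\ell$ is flat, a neighborhood of $\ell$ in $\Sh$ is open in a spacelike plane, by invariance of domain. It contains a transverse segment through every point of $\ell$.

Conversely, let a geodesic segment in $\Sh$ meet $\ell$ only at an interior point $x$. Any two leaves are separated by a plaque, so after shortening the segment we may assume that its ends $y,z$ lie in plaques $P,Q$. Let $\pi$ be the orthogonal projection onto $W_\ell^\perp$. Lemma~\ref{lem:ptolemy}(2) and bilinearity give $\scal{\pi y}{\pi y}>0$. They would also give $\scal{\pi y}{\pi z}>0$ if $P$ and $Q$ were on the same side of $\ell$. But $\pi x=0$, so $\pi z$ is a negative multiple of $\pi y$. Hence $\ell$ lies between $P$ and $Q$.

Let $\Pi$ be the span of $y,z$. The segment meets $P$, $Q$, and every plaque between them in a non-degenerate subsegment, so $\Pi$ lies in the span of each of these plaques. It meets each leaf $e$ between them in one point, so $\Pi\cap W_e$ is a negative line. Lemma~\ref{lem:flat}, applied to a non-zero isotropic vector $w\in\Pi$, shows that $\ell$ is flat.
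\end{proof}

\subsection{Length spectra}

\begin{proof}[Proof of Theorem \ref{thm:C}: the lengths]
Suppose first that the axis of $\gamma$ is a leaf, so that it crosses no leaf. By \eqref{eq:s equivariant} and \eqref{eq:period}, $j(\gamma)$ multiplies $s(\gamma^+)$ by $\pm e^{L_\rho(\gamma)/2}$. Thus $L_{X_\lambda}(\gamma)=L_\rho(\gamma)$.

Otherwise the axis crosses a leaf. Represent this leaf by $\ell=[a,b]$, with a lift $c$ of $\gamma^+$ in its interior. Lift $\gamma$ to $\R$ so that it fixes $c$, and let $J$ be as in \eqref{eq:s equivariant}. Then $\gamma\ell\subset\ell$. By \eqref{eq:h}, \eqref{eq:s equivariant}, and \eqref{eq:period},
\[
V_c(\gamma\ell)=h_\gamma(c)\,J\,V_c(\ell)=e^{-L_\rho(\gamma)/2}\,J\,V_c(\ell).
\]
The cone spanned by $s(a),s(b)$ projects to the arc $\phi([a,b])$, which misses $\phi(\gamma^-)$. So there is a linear form $\omega$, with kernel $\phi(\gamma^-)$, that is positive on the non-zero vectors of the cone. Since $J$ maps the cone into itself, $\omega\circ J=e^{L_{X_\lambda}(\gamma)/2}\omega$. Applying $\omega$ to Proposition~\ref{pro:defect} with $\ell'=\gamma\ell$ gives
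\begin{equation}\label{eq:length defect}
1-\exp\Bigl(\frac{L_{X_\lambda}(\gamma)-L_\rho(\gamma)}2\Bigr)=\sum_{R\in\Pl(\ell,\gamma\ell)}D_R(c)\,\frac{\omega(s(p_R))}{\omega(V_c(\ell))} .
\end{equation}
All the fractions on the right are positive. Hence $L_{X_\lambda}(\gamma)\le L_\rho(\gamma)$, with equality exactly when $\xi(\gamma^+)\in W_R$ for all $R\in\Pl(\ell,\gamma\ell)$. By $\gamma$-invariance, this is equivalent to
\begin{equation}\label{eq:equality}
\xi(\gamma^+)\in W_R\quad\text{for every plaque $R$ crossed by the axis of $\gamma$.}
\end{equation}

Assume \eqref{eq:equality}. A leaf $e$ crossed by the axis lies between two such plaques, and $\xi(\gamma^+)\notin W_e$ because $\gamma^+$ is not an end of $e$. By Lemma~\ref{lem:flat} with $w=\xi(\gamma^+)$, all these leaves are flat.

Conversely, assume that every leaf crossed by the axis is flat. Near each point of the $\Psi$-image of the axis, $\Sh$ lies in a unique spacelike plane. This plane is locally constant along the axis, hence constant. Its span equals $W_R$ for every plaque $R$ that the axis crosses. It contains the vectors $\xi(\gamma^ma)$, and so it contains their limit $\xi(\gamma^+)$. This is \eqref{eq:equality}.

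By Lemma~\ref{lem:bending}, equality of lengths holds exactly when the axis crosses no leaf of the bending locus.
\end{proof}

\appendix

\section{Kernels and symmetries of cross ratios}\label{app}

The kernel of a maximal representation was given explicitly in Section~\ref{subsec:maximal}. For Theorem~\ref{thm:B} in general we need the following fact.

\begin{lem}
Every cross ratio $\beta$ is represented by a kernel.
\end{lem}

\begin{proof}
Write $b=|\beta|$. Fix $p\ne q$, and set $U=\partial\Gamma-\{p,q\}$. On $U\times U$ let $k_0(u,v)=b(u,p,v,q)$. For distinct $u,v,w,z\in U$, Definition~\ref{def:cross ratio} gives
\[
\frac{k_0(u,w)}{k_0(u,z)}=b(u,p,w,z),\qquad\frac{b(u,p,w,z)}{b(v,p,w,z)}=b(u,v,w,z).
\]
So, by continuity, $k_0$ satisfies \eqref{eq:represent} on $U$. Its transpose does too, because $b(u,v,w,z)=b(w,z,u,v)$. Hence so does the symmetric function $k_1(u,v)=\sqrt{k_0(u,v)k_0(v,u)}$.

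We rescale $k_1$ so that it extends across $p$ and $q$. Fix a set $F\subset U$ of three points and a point $z\in U-F$. Put
\[
m(u)=\sum_{x\in F}k_1(u,x),\qquad k(u,v)=\frac{k_1(u,v)}{m(u)\,m(v)} .
\]
Then $k$ still satisfies \eqref{eq:represent}. For $x,y\in F$ and $u\ne y$, we have $k_1(u,x)/k_1(u,y)=c_{xy}\,b(u,z,x,y)$ with a constant $c_{xy}>0$. Therefore
\[
k(u,x)=\frac1{m(x)}\cdot\frac{c_{xy}\,b(u,z,x,y)}{\sum_{x'\in F}c_{x'y}\,b(u,z,x',y)} .
\]
The term $x'=y$ of the sum equals $1$, so the right-hand side is locally H\"older on $\partial\Gamma-\{y\}$. Varying $y$, we see that $k(\cdot,x)$ extends to a H\"older function on $\partial\Gamma$ that vanishes only at $x$. Next, for distinct $x,y\in F$,
\[
k(u,v)=b(u,x,v,y)\,\frac{k(u,y)\,k(v,x)}{k(x,y)}\qquad(u\ne y,\ v\ne x).
\]
The open sets $\{u\ne y,\ v\ne x\}$ cover $\partial\Gamma^2$. So $k$ extends to a H\"older function on $\partial\Gamma^2$ that vanishes exactly on the diagonal and satisfies \eqref{eq:represent}.

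Finally, fix $\gamma\in\Gamma$ and set $r(u,v)=k(\gamma u,\gamma v)/k(u,v)$ for $u\ne v$. By the invariance of $b$, the ratio $r(u,w)/r(v,w)$ does not depend on $w$. Hence
\[
h_\gamma(u)=\sqrt{r(u,v)\,r(u,w)/r(v,w)}
\]
does not depend on the choice of distinct points $v,w\ne u$. This function is positive and H\"older, and $h_\gamma(u)h_\gamma(v)=r(u,v)$, which is \eqref{eq:h}.
\end{proof}

\begin{thebibliography}{BILW05}

\bibitem[BG26]{BG26} P.~Barman and S.~Gupta, \emph{Entropy and domination for quasi-Hitchin representations}, arXiv:2608.27939.

\bibitem[Bon88]{Bo88} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[Bon96]{Bo96} F.~Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 233--297.

\bibitem[Bon97]{Bo97} F.~Bonahon, \emph{Transverse H\"older distributions for geodesic laminations}, Topology \textbf{36} (1997), 103--122.

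\bibitem[BD17]{BD17} F.~Bonahon and G.~Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. \textbf{218} (2017), 201--295.

\bibitem[BILW05]{BILW05} M.~Burger, A.~Iozzi, F.~Labourie, and A.~Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005), 543--590.

\bibitem[BIW10]{BIW10} M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010), 517--566.

\bibitem[CEG06]{CEG} R.~D. Canary, D.~B.~A. Epstein, and P.~L. Green, \emph{Notes on notes of Thurston}, in Fundamentals of hyperbolic geometry: selected expositions, London Math. Soc. Lecture Note Ser. 328, Cambridge Univ. Press, 2006.

\bibitem[CTT19]{CTT19} B.~Collier, N.~Tholozan, and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

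\bibitem[Fen15]{Fen15} A.~Fenyes, \emph{A dynamical perspective on shear-bend coordinates}, arXiv:1510.05757.

\bibitem[FG06]{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[Ham97]{Ham97} U.~Hamenst\"adt, \emph{Cocycles, Hausdorff measures and cross ratios}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1061--1081.

\bibitem[JM26]{JM26} M.~Jyothis and D.~Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, arXiv:2605.14469.

\bibitem[KH95]{KH95} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[LS26]{LS26} I.~Lewis and I.~Short, \emph{A unified approach to Penner, Ptolemy, and Casey's theorems in several dimensions}, arXiv:2605.23430.

\bibitem[MZ19]{MZ19} G.~Martone and T.~Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. \textbf{94} (2019), 273--345.

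\bibitem[MV22]{MV22} F.~Mazzoli and G.~Viaggi, \emph{$\mathrm{SO}_0(2,n+1)$-maximal representations and hyperbolic surfaces}, arXiv:2206.06946.

\bibitem[Pen87]{Pen87} R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[Thu86]{Thu86} W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\end{thebibliography}

\end{document}
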